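\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\vr}{\varrho}
\newcommand{\eh}{\epsilon_h}
\newcommand{\xf}{\xi^\flat}
\newcommand{\pa}{\partial}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title{Weyl-Invariant Light-Like Branes\\ as Sources of Rotating Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the $D=4$ Einstein--Maxwell equations coupled to a Weyl-invariant
light-like (\textsl{WILL}) membrane without assuming spherical or axial symmetry.
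Take any electrically charged electrovacuum black hole with a non-degenerate
Killing horizon of spherical topology and no magnetic charge. We show that it is
the exterior of an exact solution in which a membrane of positive tension occupies
the horizon and carries the whole charge. The interior is the Harrison transform
of the black hole along its horizon generator, and the tension is given by the
principal eigenvalue of an elliptic operator on the horizon. For all non-extremal
Kerr--Newman exteriors we obtain the interior in closed form. The known
Schwarzschild/Reissner--Nordstr\"om matching appears as an end point of the
non-rotating family.
\end{abstract}

\section{Introduction -- Main Motivation}

Guendelman, Kaganovich, Nissimov and Pacheva \cite{GKNP} found a Weyl-invariant
membrane action whose solutions move at the speed of light. They coupled this
\textsl{WILL}-membrane to gravity and electromagnetism and used it to join a
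Schwarzschild interior to a Reissner--Nordstr\"om exterior along a common horizon.
This gives a Lagrangian counterpart of the membrane paradigm \cite{TPM}. The
Kerr--Newman geometry was left as an open direction.

Later work added cosmological constants and wormhole geometries
\cite{GKNP-PRD,GKNP-self,GKNP-rot}. For a closely related light-like brane model,
ref.~\cite{GKNP-rot} treats neutral \emph{test} branes on the Kerr--Newman horizon,
and includes the back-reaction for rotating \emph{cylindrical} wormholes. As far as
we know, all self-consistent solutions found so far have spherical, cylindrical or
planar symmetry. There is also a general theory of light-like shells \cite{BI},
including the freedom of soldering along horizons \cite{BO,MM} and shells on
rotating horizons \cite{rot-shells}. There the surface stress tensor is read off
from a chosen geometry, or is that of a massless particle. It is not required to
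follow from a membrane action.

Rotation brings two difficulties. First, a rotating charged horizon is pierced by
a magnetic field, whereas the usual synchronous ansatz for the world-volume fields
forces this field to vanish \cite[Eq.~(24)]{GKNP-self}. Second, the membrane is
uniformly charged, and we shall see that for this reason it cannot join two
rotating Kerr--Newman geometries. A new interior is needed.

We remove the first difficulty by solving the world-volume equations without an
ansatz. The second is removed by the main observation of this paper: \emph{the
jumps which a charged \textsl{WILL}-membrane imposes on the horizon data are exactly
those produced by a Harrison transformation along the horizon generator.} This
leads to the following results:
\begin{itemize}
\item an exact self-consistent solution for a general stationary horizon, with a
necessary and sufficient condition for existence and a formula for the tension
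(Section~\ref{sec:main});
\item uniqueness of the interior among stationary ones with a bifurcation surface
(Section~\ref{sec:unique});
\item a closed-form solution with Kerr--Newman exterior, for any spin below the
extremal one (Section~\ref{sec:KN}).
\end{itemize}

The Harrison transformation itself is classical \cite{Harrison,Exact}. It is
normally applied along the time translation, to charge a black hole, or along the
axial vector, to magnetize it; see \cite{Booth} for the effect of the latter on
horizons. Transformations in a rotating frame were used by Cl\'ement
\cite{Clement}. The four-dimensional form given below is modelled on Geroch's
treatment of the vacuum case \cite{Geroch}.

\section{Coupled Einstein--Maxwell--\textsl{WILL}-Membrane System}

\subsection{Action and Notion of Solution}

The action of ref.~\cite{GKNP} is
\begin{multline}
S=\int d^4x\sqrt{-G}\Bigl[\frac{R(G)}{16\pi G_N}-\frac14\cF_{\mu\nu}\cF^{\mu\nu}\Bigr]
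-\int d^3\sigma\,\Phi(\varphi)\Bigl[\frac12\gamma^{ab}g_{ab}-|F|\Bigr]\\
-q\int d^3\sigma\,\varepsilon^{abc}\cA_\mu\pa_aX^\mu F_{bc}\;.
\label{action}
\end{multline}
Here $\cF=d\cA$ is the Maxwell field, $g_{ab}=G_{\mu\nu}\pa_aX^\mu\pa_bX^\nu$ is the
induced metric and $\gamma_{ab}$ is the intrinsic one. The world-volume field
strength is $F=dA$, with $|F|^2=F_{ab}F_{cd}\gamma^{ac}\gamma^{bd}$. The density
$\Phi(\varphi)$ is the Jacobian of three auxiliary scalars, and
$\chi=\Phi/\sqrt{-\gamma}$ is the variable tension. The scalars and the gauge
potentials need only exist locally. Weyl transformations multiply $\gamma_{ab}$ and
$\Phi$ by the same positive function. We take $q\neq0$ and use units $4\pi G_N=1$,
so that the Einstein tensor equals $2T_{\mu\nu}$.

By a \emph{solution} we mean the following:
\begin{itemize}
\item The embedded world-volume $\cN$ separates space-time into an exterior $M_+$
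and an interior $M_-$. The fields $G$ and $\cA$ are continuous, and smooth up to
$\cN$ on each side.
\item The world-volume fields are non-degenerate: $\gamma$ is Lorentzian,
$\Phi\ne0$ and $|F|^2>0$.
\item All equations following from \eqref{action} hold, the Einstein and Maxwell
equations in the sense of distributions. In the $X^\mu$-equation the Christoffel
symbols and $\cF$ are replaced by the means of their one-sided limits, as in
\cite{BI,GKNP-rot}.
\end{itemize}
We write $[Z]=Z_+-Z_-$ for the jump of a quantity across $\cN$.

\subsection{World-Volume Equations}

Variation of $\gamma^{ab}$ gives $|F|\,g_{ab}=2F_{ac}F_{bd}\gamma^{cd}$. The trace of
this equation makes the bracket multiplying $\Phi$ vanish, so the
$\varphi$-equations hold as well. Fix the Weyl gauge by $|F|=1$. In a suitable
$\gamma$-orthonormal coframe $F=\pm e^1\wedge e^2/\sqrt2$, and the equation becomes
$g=(e^1)^2+(e^2)^2$. Hence $\cN$ is a null hypersurface.

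We take $\cN\cong\mathbb R\times S^2$ with coordinates $(v,\sigma^i)$, where
$\ell=\pa_v$ is a future-directed null generator. Let $h_{ij}=g_{ij}$, let $\eh$ be
the area form of $h$, and orient $\cN$ by $dv\wedge\eh$. Then
\begin{equation}
F=\pm\frac{\eh}{\sqrt2}\;,\qquad -2qF=\vr\,\eh\;,\qquad \vr=\mp\sqrt2\,q\;.
\label{F}
\end{equation}
The last term of \eqref{action} equals $\vr\int\cA\wedge\eh$, so the constant $\vr$
is the surface charge density. The Bianchi identity $dF=0$ says that
$\pa_v\sqrt h=0$.

Choose $e^0(\ell)>0$ and put $\alpha=\chi e^0$. The remaining world-volume fields are
\begin{equation}
\gamma=h-\chi^{-2}\,\alpha\otimes\alpha\;,\qquad \Phi=\alpha_v\sqrt h\;,
\label{gamma}
\end{equation}
and $\chi$ has the sign of $\alpha_v$. Variation of $A$ gives
$\delta S=\pm\sqrt2\int(\alpha+\vr\cA)\wedge d\delta A$, that is,
\begin{equation}
d\alpha=-\vr\,\cF|_\cN\;,
\label{A-eq}
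\end{equation}
where $|_\cN$ denotes the pull-back. The surface stress tensor
$S^{ab}=-\Phi\gamma^{ab}/\sqrt h$ has components
\begin{equation}
S^{vv}=\frac{\chi^2-h^{ij}\alpha_i\alpha_j}{\alpha_v}\;,\qquad
S^{vi}=h^{ij}\alpha_j\;,\qquad S^{ij}=-\alpha_vh^{ij}\;.
\label{S}
\end{equation}
Finally, the $X^\mu$-equation reads
\begin{equation}
\frac1{\sqrt h}\,\pa_a\bigl(\sqrt h\,S^{ab}\pa_bX^\mu\bigr)
+S^{ab}\pa_aX^\nu\pa_bX^\rho\,(\Gamma^\mu_{\nu\rho})_{\rm mean}
=\vr\,(\cF^\mu{}_\nu)_{\rm mean}\,\ell^\nu\;.
\label{X-eq}
\end{equation}

\subsection{Matching Conditions}

Since the expansion of $\cN$ vanishes, the Raychaudhuri equation on either side
says that the squared shear plus $2h^{ij}\cF_{vi}\cF_{vj}$ is zero. Thus $\cN$ is a
non-expanding horizon \cite{ABL}:
\begin{equation}
\pa_vh_{ij}=0\;,\qquad \cF|_\cN=B\,\eh\;,
\label{NEH}
\end{equation}
with the same $h$ and $B$ on both sides.

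Use Gaussian null coordinates on each side,
$ds^2=2\,dv\,d\eta+G_{ab}(\eta,\sigma)\,d\sigma^ad\sigma^b$, with $\sigma^0=v$. The
exterior $\eta>0$ lies to the past of $\cN$, and the volume form on $\cN$ is
$dv\wedge d\eta\wedge\eh$. At $\eta=\pm0$ define
\begin{equation}
k_{ab}=\tfrac12\pa_\eta G_{ab}\;,\quad k=h^{ij}k_{ij}\;,\quad
\omega=-k_{va}\,d\sigma^a\equiv\kappa\,dv+\varpi_i\,d\sigma^i\;,\quad E=\cF_{\eta v}\;.
\end{equation}
Then $\nabla_a\ell=\omega_a\ell$, so $\kappa$ is the surface gravity and $\omega$ is
the rotation one-form. Let $D$ and $K$ be the connection and the Gauss curvature
of $h$. The bulk equation $h^{ij}R_{ij}=2(E^2+B^2)$ gives, on each side, the
standard horizon constraint \cite{ABL}
\begin{equation}
\pa_vk+\kappa k=K-E^2-B^2-D\cdot\varpi-|\varpi|^2\;.
\label{constraint}
\end{equation}

The $\delta(\eta)$-terms of the Maxwell equations give $[E]=\vr$. Those of the
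Einstein equations are the Barrab\`es--Israel conditions \cite{BI}:
\begin{equation}
2S^{vv}=-[k]\;,\qquad 2S^{vi}=-h^{ij}[\varpi_j]\;,\qquad 2S^{ij}=[\kappa]\,h^{ij}\;.
\label{BI}
\end{equation}
Comparison with \eqref{S} determines the world-volume fields:
\begin{equation}
\alpha=-\tfrac12[\omega]\;,\qquad 4\chi^2=\bigl|[\varpi]\bigr|^2+[\kappa][k]\;.
\label{alpha-chi}
\end{equation}
Eq.~\eqref{A-eq} then becomes $d[\omega]=2\vr B\eh$.

It remains to check \eqref{X-eq}. On $\cN$ the only non-zero symbols with two
tangential lower indices are $\Gamma^v_{ab}=-k_{ab}$ and the Christoffel symbols of
$h$. Also $\cF^\mu{}_\nu\ell^\nu=E\ell^\mu$. The $\eta$-component of \eqref{X-eq} is
therefore empty. The $i$-components read $\pa_v\alpha_i-\pa_i\alpha_v=0$, which
follows from \eqref{A-eq} and \eqref{NEH}. For the $v$-component, \eqref{BI} gives
\[
2S^{ab}(k_{ab})_{\rm mean}
=[k]\kappa_{\rm mean}+2[\varpi]\cdot\varpi_{\rm mean}+[\kappa]k_{\rm mean}
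=\bigl[\kappa k+|\varpi|^2\bigr]\;,
\]
and $2\vr E_{\rm mean}=[E^2]$. So the $v$-component is
$[\pa_vk+\kappa k+D\cdot\varpi+|\varpi|^2+E^2]=0$, which is the jump of
\eqref{constraint}.

All these steps can be reversed, with \eqref{F}, \eqref{gamma} and
\eqref{alpha-chi} as definitions. We conclude that \emph{two electrovacuum regions
soldered along non-expanding horizons with the same $h$ and $B$ form a solution of
\eqref{action} if and only if}
\begin{gather}
[E]=\vr\;,\qquad d[\omega]=2\vr B\,\eh\;,\label{match}\\
[\kappa]\neq0\;,\qquad \bigl|[\varpi]\bigr|^2+[\kappa][k]>0\quad\text{everywhere on }\cN\;.
\label{ineq}
\end{gather}
The tension is positive when $[\kappa]<0$.

Note that $\alpha\wedge d\alpha=-\vr B\,\alpha\wedge\eh$. The synchronous ansatz makes
$\alpha$ proportional to $dv$, which explains why it requires $B=0$. The equations
themselves do not require it.

\section{Harrison Transformation Along the Horizon Generator}
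\label{sec:Harrison}

Let $(G,\cF)$ be a smooth source-free Einstein--Maxwell solution, invariant under
the flow of a Killing vector $\xi$. We call it the \emph{seed} and assume that:
\begin{itemize}
\item it has a Killing horizon $\cH\cong\mathbb R\times S^2$ on which $\xi=\pa_v$ is
future-directed, with constant surface gravity $\kappa>0$;
\item the magnetic charge vanishes, $\oint B\,\eh=0$.
\end{itemize}
No other symmetry and no asymptotic condition is assumed. Put $f=-G(\xi,\xi)$ and
$\xf=G(\xi,\cdot)$. At points of $\cH$ we have $\xf=d\eta$ and
\begin{equation}
d\xf=2\,\omega\wedge\xf\;,\qquad df=2\kappa\,\xf\;,\qquad
i_\xi(\cF+i{*\cF})=-(E-iB)\,\xf\;,
\label{onH}
\end{equation}
where the Hodge star obeys $*\eh=dv\wedge d\eta$. In particular, there is an
invariant collar $\cU\cong\cH\times(-1,0]$ on the interior side in which $f<0$ away
from $\cH$.

\subsection{Ernst Potentials}

We recall the standard formalism \cite{Harrison,Exact}. Define the self-dual forms
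$\bF,\bH$ and the potentials $\Psi,\cE$ by
\begin{equation}
\bF=\cF+i{*\cF}\;,\quad d\Psi=i_\xi\bF\;,\qquad
\bH=d\xf+i{*d\xf}-2\bar\Psi\,\bF\;,\quad d\cE=i_\xi\bH\;.
\label{Ernst}
\end{equation}
The two one-forms are closed by the field equations, and $\cU$ is simply
connected. By \eqref{onH} they pull back to zero on $\cH$. We may therefore impose
$\Psi=\cE=0$ on $\cH$. Then $f=\Rea\cE+|\Psi|^2$, and
\begin{equation}
d\Psi=-(E-iB)\,\xf\;,\qquad d\cE=2\kappa\,\xf\qquad\text{on }\cH\;.
\label{dErnst}
\end{equation}

Where $f\neq0$, put $\Theta=-\xf/f$ and ${\star\zeta}=*(\xf\wedge\zeta)$. Every
self-dual two-form $\mathbb W$ satisfies the algebraic identity
\begin{equation}
\mathbb W=\Theta\wedge i_\xi\mathbb W-\frac if\,{\star i_\xi\mathbb W}\;,
\label{selfdual}
\end{equation}
and the fields can be written as
\begin{equation}
G=-f\Theta^2+\frac{\mathsf g}f\;,\quad
d\Theta=-\frac{{\star}\Ima(d\cE+2\bar\Psi d\Psi)}{f^2}\;,\quad
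\bF=\Theta\wedge d\Psi-\frac if\,{\star d\Psi}\;.
\label{reconstruct}
\end{equation}
Here $\mathsf g$ is a metric on the space of orbits, and $\star$ acts there as its
Hodge operator.

We use the following known theorem, valid for either sign of $f$. The
Einstein--Maxwell equations reduce to a system for $(\mathsf g,\cE,\Psi)$. For any
solution of that system, the expression for $d\Theta$ in \eqref{reconstruct} is
closed, and any invariant primitive $\Theta$ with $\Theta(\xi)=1$ yields a
four-dimensional solution. The reduced system is invariant under the Harrison
transformation
\begin{equation}
\mathsf g'=\mathsf g\;,\quad \cE'=\frac\cE\Lambda\;,\quad
\Psi'=\frac{\Psi+c\,\cE}\Lambda\;,\quad f'=\frac f{|\Lambda|^2}\;,\qquad
\Lambda=1-2c\Psi-c^2\cE\;.
\label{Harrison}
\end{equation}
We take the constant $c$ real and non-zero.

\subsection{Regularity on the Horizon}

Eqs.~\eqref{reconstruct} are singular on $\cH$, which is just where we need them.
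We now bring the transformed fields to a regular form.

First, $\Lambda$ \emph{has no zeros in} $\cU$. Indeed, $\Lambda=1$ on $\cH$, and
elsewhere in $\cU$
\begin{equation}
\Rea\Lambda=|1-c\Psi|^2-c^2f>0\;.
\label{nonzero}
\end{equation}
Next, substitution of \eqref{Harrison} gives
\[
|\Lambda|^2(d\cE'+2\bar\Psi'd\Psi')=d\cE+2\bar\Psi d\Psi-2f\,d\Lambda/\Lambda\;.
\]
Introduce $\bL=-2c\,\bF-c^2\bH$, so that $i_\xi\bL=d\Lambda$. Applying
\eqref{selfdual} to $\bL$, we find that $\Theta'$ must satisfy
\[
d\Theta'=|\Lambda|^2d\Theta+\frac2f\,{\star}\Ima(\bar\Lambda\,d\Lambda)
=d\bigl(|\Lambda|^2\Theta\bigr)+2\Rea(\bar\Lambda\,\bL)\;.
\]
Hence $\Theta'=|\Lambda|^2\Theta+\Xi$, where
\begin{equation}
d\Xi=2\Rea(\bar\Lambda\,\bL)\;,\qquad \Xi(\xi)=1-|\Lambda|^2\;.
\label{Xi}
\end{equation}

These equations have a smooth invariant solution on all of $\cU$. To see this,
consider the smooth two-form $2\Rea(\bar\Lambda\bL)+d|\Lambda|^2\wedge dv$. It is
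closed where $f<0$, and so everywhere. It is annihilated by $i_\xi$, so it descends
to the orbit space $S^2\times(-1,0]$. Its pull-back to $\cH$ is $-4cB\eh$, which has
zero flux. It is therefore exact on the orbit space, and adding
$(1-|\Lambda|^2)dv$ to a primitive gives $\Xi$. Different primitives are related by
shifts of $v$.

Inserting $\Theta'$ in \eqref{reconstruct} and using \eqref{selfdual} again, we obtain
\begin{equation}
\boxed{\begin{aligned}
G'&=|\Lambda|^2G+\xf\otimes\Xi+\Xi\otimes\xf-\frac f{|\Lambda|^2}\,\Xi\otimes\Xi\;,\\
\cF'&=\Rea\Bigl(\Xi\wedge d\Psi'+\bar\Lambda\,(\bF+c\,\bH-\Psi'\bL)\Bigr)\;.
\end{aligned}}
\label{interior}
\end{equation}
No inverse power of $f$ is left. The relation $\det G'=|\Lambda|^4\det G$ follows
from \eqref{reconstruct} for $f<0$ and extends to $\cH$ by continuity. So do the
field equations. Thus \eqref{interior} is a smooth Lorentzian Einstein--Maxwell
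solution on $\cU$, boundary included.

\subsection{Transformation of the Horizon Data}

The pull-backs of $G'$ and $G$ to $\cH$ agree. Further,
$G'(\xi,\cdot)=\xf-f|\Lambda|^{-2}\Xi$. On $\cH$ this one-form equals $\xf$, and by
\eqref{onH} its exterior derivative is $2(\omega+\kappa\Xi)\wedge\xf$. Also
$d\Psi'=d\Psi+c\,d\cE$ on $\cH$. Comparing with \eqref{onH} and \eqref{dErnst}, we
see that $\cH$ is a Killing horizon of $G'$ with
\begin{equation}
h'=h\;,\quad \kappa'=\kappa\;,\quad B'=B\;,\quad E'=E-2\kappa c\;,\quad
\omega'=\omega+\kappa\,\Xi|_\cH\;.
\label{data}
\end{equation}
Since $d\Xi|_\cH=-4cB\eh$, the choice
\begin{equation}
c=\frac\vr{2\kappa}
\label{c}
\end{equation}
gives
\begin{equation}
E-E'=\vr\;,\qquad d(\omega-\omega')=2\vr B\,\eh\;.
\label{key}
\end{equation}
These are the conditions \eqref{match}. One constant $c$ satisfies both of them at
every point of the horizon.

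\section{Self-Consistent Solutions for a General Stationary Horizon}
\label{sec:main}

\subsection{Soldering}

Let $M_+$ be the exterior of the seed, and let $M_-$ be $\cU$ with the fields
\eqref{interior} and \eqref{c}. Identify the boundary of $M_+$ with that of $M_-$ by
\begin{equation}
(v,\sigma^i)\longmapsto\bigl(\lambda v+s(\sigma^1,\sigma^2),\,\sigma^i\bigr)\;,
\qquad \lambda=\text{const}>0\;,\quad \nu\equiv\lambda-1\neq0\;.
\label{solder}
\end{equation}
This map preserves $h,E,B$ and $d\omega$, so \eqref{match} holds by \eqref{key}. The
soldered space-time is invariant under the flow of $\xi$ outside and $\lambda\xi$
inside. From \eqref{data},
\[
\kappa_-=\lambda\kappa\;,\qquad \varpi_-=\varpi+\zeta\;,\qquad
\zeta\equiv\kappa\,(ds+\Xi|_\cH)\;,
\]
where quantities without a subscript refer to the seed. In particular
$[\kappa]=-\nu\kappa\ne0$. Only the last inequality in \eqref{ineq} is left.

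By stationarity $\pa_vk_\pm=0$, and the constraint \eqref{constraint} determines both
$k_+$ and $k_-$:
\begin{align*}
\kappa k_+&=K-E^2-B^2-D\cdot\varpi-|\varpi|^2\;,\\
\lambda\kappa k_-&=\kappa k_++\vr(2E-\vr)-D\cdot\zeta-2\varpi\cdot\zeta-|\zeta|^2\;.
\end{align*}
Substituting in \eqref{alpha-chi} we find
\begin{align}
4\lambda\chi^2&=|\zeta|^2-2\nu\,\varpi\cdot\zeta-\nu D\cdot\zeta
+\nu\vr(2E-\vr)-\nu^2\kappa k_+\nonumber\\
&=\nu^2\Bigl(D\cdot(\varpi-\zeta/\nu)+|\varpi-\zeta/\nu|^2-\cV\Bigr)\;,
\label{chi-1}
\end{align}
with
\begin{equation}
\cV=K-E^2-B^2-\frac{\vr(2E-\vr)}\nu\;.
\end{equation}

\subsection{The Tension as a Principal Eigenvalue}

Let $\varpi_0$ be the divergence-free part of $\varpi$ in the Hodge decomposition on
$S^2$. Let $\beta$ be the divergence-free one-form with $d\beta=B\eh$. Up to an
exact form, $\kappa\Xi|_\cH$ equals $-2\vr\beta$. Therefore
\[
\varpi-\zeta/\nu=z+d\ln\psi\;,\qquad z=\varpi_0+\frac{2\vr}\nu\,\beta\;,
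\]
where $\ln\psi$ differs from $-\kappa s/\nu$ by a fixed function. Choosing $s$ is
the same as choosing a positive function $\psi$, and \eqref{chi-1} becomes
\begin{equation}
4\lambda\chi^2=-\nu^2\,\frac{L_\lambda\psi}\psi\;,\qquad
L_\lambda=-D^2-2z\cdot D-|z|^2+\cV\;.
\label{L}
\end{equation}

An operator of this form on a closed connected surface has a real principal
eigenvalue $\mu(\lambda)$. Its eigenfunction is positive and unique up to scale, and
the adjoint operator has the same principal eigenvalue \cite[Lemma~4.1]{AMS}. Let
$\psi^\dagger>0$ be the adjoint eigenfunction, so that
$\oint\psi^\dagger L_\lambda\psi\,\eh=\mu\oint\psi^\dagger\psi\,\eh$.

If $L_\lambda\psi<0$ for some $\psi>0$, this identity gives $\mu<0$. Conversely, if
$\mu<0$, the principal eigenfunction makes $\chi^2$ a positive constant. It is the
only choice with constant $\chi$, because the same identity shows that a positive
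eigenfunction has eigenvalue $\mu$.

To estimate $\mu$, let $\langle\cdot\rangle$ denote the average over the sphere and
let $4\pi R_0^2$ be its area. The charges just outside and just inside the membrane
are
\[
Q_+=R_0^2\langle E\rangle\;,\qquad Q_-=Q_+-\vr R_0^2\;.
\]
Divide the eigenvalue equation by $\psi$ and average. Since $D\cdot z=0$,
\[
-\mu=\langle|z|^2\rangle+\langle|d\ln\psi|^2\rangle-\langle\cV\rangle\;.
\]
Now $\langle K\rangle=R_0^{-2}$ by the Gauss--Bonnet theorem,
$\langle E^2+B^2\rangle\ge Q_+^2/R_0^4$, and
$\langle\vr(2E-\vr)\rangle=(Q_+^2-Q_-^2)/R_0^4$. Hence
\begin{equation}
-\nu^2\mu\;\ge\;\nu^2\langle|z|^2-\cV\rangle\;\ge\;
\bigl\langle|\nu\varpi_0+2\vr\beta|^2\bigr\rangle
+\frac{\nu(Q_+^2-Q_-^2)-\nu^2(R_0^2-Q_+^2)}{R_0^4}\;.
\label{bound}
\end{equation}
The last term is positive for small $\nu$ with the sign of $Q_+^2-Q_-^2$. As
$\nu\to0$, the right-hand side tends to $4\vr^2\langle|\beta|^2\rangle$, which is
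positive unless $B\equiv0$. This completes the proof of the following statement.

\medskip\noindent\textbf{Main result.} {\itshape
Take any seed as in Section~\ref{sec:Harrison}, any $q\ne0$, either sign in
$\vr=\pm\sqrt2\,q$, and any positive $\lambda\neq1$. The exterior of the seed and the
interior \eqref{interior}, \eqref{c}, soldered by \eqref{solder}, solve the coupled
system \eqref{action} for some function $s$ if and only if $\mu(\lambda)<0$. In that
case exactly one $s$, up to an additive constant, makes the tension uniform in the
gauge $|F|=1$, and
\begin{equation}
\chi=\frac{\lambda-1}2\sqrt{-\frac{\mu(\lambda)}\lambda}\;.
\label{tension}
\end{equation}
The condition $\mu(\lambda)<0$ holds in each of the following cases:
\begin{itemize}
\item[(a)] $|Q_-|<|Q_+|$, for all $\lambda>1$ close to $1$ (positive tension);
\item[(b)] $|Q_-|>|Q_+|$, for all $\lambda<1$ close to $1$ (negative tension);
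\item[(c)] $B\not\equiv0$, for all $\lambda\ne1$ close to $1$ (either sign of the tension).
\end{itemize}
If $Q_+^2<R_0^2$, then (a) and (b) extend to all positive $\lambda$ strictly between
$1$ and
\begin{equation}
\lambda_*=\frac{R_0^2-Q_-^2}{R_0^2-Q_+^2}\;.
\label{lambda-star}
\end{equation}}

In particular, for $Q_+\neq0$ and $\vr=Q_+/R_0^2$ we are in case (a) with $Q_-=0$.
The membrane then has positive tension and carries the whole charge of the black
hole.

\subsection{Uniqueness of the Interior}
\label{sec:unique}

Suppose that the seed has a regular bifurcation sphere $Z$, as Kerr--Newman does.
Consider any solution of \eqref{action} with the same exterior and the same $\vr$.
Assume that its interior is part of a smooth electrovacuum space-time with a
bifurcate Killing horizon, of which $\cN$ is a branch. Assume also that the Killing
vector $\xi_-$ preserves the Maxwell field, is identified with $\xi$ on $\cN$, and
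has surface gravity $\kappa_->0$.

The transformed fields \eqref{interior} extend smoothly to $Z$. Indeed, $\Psi$ and
$\cE$ are smooth near $Z$ and vanish on it. The contraction of a tubular
neighbourhood onto $Z$ along normal geodesics commutes with the flow of $\xi$. The
homotopy formula therefore gives an invariant primitive $\Xi$ of
$2\Rea(\bar\Lambda\bL)$, whose flux through $Z$ is zero. The function
$\Xi(\xi)+|\Lambda|^2$ is then constant, and it equals $1$ on $Z$. So \eqref{Xi} holds.

By \eqref{match} and \eqref{key}, the given interior and the Harrison transform have
the same $h$, $E$, $B$ and $d\omega$. On the bifurcation sphere, $d\omega$ is the
curvature of the normal connection. On $S^2$ it fixes that connection up to a boost
of the normal frame.

R\'acz \cite{Racz} proved that the induced metric, the normal connection and the
components $E,B$ on the bifurcation surface determine a smooth electrovacuum
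solution uniquely, near that surface, in the domain of dependence of the two
horizons. We thus obtain an isometry, preserving the Maxwell field, between the two
future wedges near $Z$. It maps $\xi_-/\kappa_-$ to $\xi/\kappa$, since both vanish on
$Z$ and generate the same boost there. The Killing flows extend it to a collar of
$\cN$. On $\cN$ it preserves each generator, so it has the form \eqref{solder}.

Therefore \emph{every such solution coincides near the membrane with one of those
constructed above, with $\lambda=\kappa_-/\kappa$.}

\section{Explicit Solutions}
\label{sec:KN}

\subsection{Example: Kerr--Newman Exterior}

Let $m>0$ and $m^2>a^2+Q^2$. Let $r_0>r_1$ be the roots of
$\Delta=r^2-2mr+a^2+Q^2$. Then $R_0^2=r_0^2+a^2$ and $Q_+=Q$. We use the short-hand
notations
\begin{gather*}
y=a\cos\theta\;,\quad Y=a^2-y^2\;,\quad w=r+iy\;,\quad w_0=r_0+iy\;,\quad
\Sigma=|w|^2\;,\quad P=|w_0|^2\;,\\
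x=r-r_0\;,\qquad u=r^2-r_0^2\;,\qquad n=m\bar w_0-Q^2\;.
\end{gather*}
Note that $P+Y=R_0^2$ and $P+u=\Sigma$. We compute for $a\ne0$; the final formulas
extend to $a=0$ by continuity. With $e=dt-a\sin^2\!\theta\,d\phi$ and
$\tilde e=dt-(r^2+a^2)\,d\phi/a$, the seed is
\begin{equation}
ds^2=-\frac\Delta\Sigma\,e^2+\frac Y\Sigma\,\tilde e^{\,2}
+\Sigma\Bigl(\frac{dr^2}\Delta+\frac{dy^2}Y\Bigr)\;,\qquad \cA=-\frac{Qr}\Sigma\,e\;.
\end{equation}
Normalize the horizon generator as $\xi=R_0^2\,\pa_t+a\,\pa_\phi$. Then $e(\xi)=P$,
$\tilde e(\xi)=-u$, and
\begin{equation}
\xf=-\frac{\Delta P\,e+Yu\,\tilde e}\Sigma\;,\qquad
f=\frac{\Delta P^2-Yu^2}\Sigma\;,\qquad \kappa=r_0-m\;,\qquad c=\frac\vr{2(r_0-m)}\;.
\end{equation}
Since $f<0$ between the horizons, we can take for $\cU$ the whole region
$r_1<r\le r_0$.

The horizon data, with $\hat\phi$ the co-rotating angle, are
\begin{gather}
h=P\,d\theta^2+\frac{R_0^4\sin^2\theta}P\,d\hat\phi^2\;,\qquad
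K=\frac{R_0^2(r_0^2-3y^2)}{P^3}\;,\qquad E-iB=\frac Q{w_0^2}\;,\nonumber\\
\beta=\frac{Qr_0a\sin^2\theta}P\,d\hat\phi\;,\qquad
\varpi_0=-a\sin^2\theta\Bigl(\frac{r_0-m}P+\frac{r_0R_0^2}{P^2}\Bigr)d\hat\phi\;.
\label{KN-data}
\end{gather}

To find the potentials, introduce the self-dual forms
\[
U_1=dr\wedge e+i\,dy\wedge\tilde e\;,\qquad U_2=\Delta\,dy\wedge e-iY\,dr\wedge\tilde e\;.
\]
Using $de=2y\,dy\wedge(e-\tilde e)/\Sigma$ and
$d\tilde e=-2r\,dr\wedge(e-\tilde e)/\Sigma$, one gets
\[
\bF=\frac Q{w^2}\,U_1\;,\qquad
d\xf+i{*d\xf}=2\Bigl(\frac Yw-iy-\frac{mP}{w^2}+\frac{Q^2P}{\Sigma w}\Bigr)U_1-\frac{2i}w\,U_2\;.
\]
The $dr$-components of $i_\xi U_1$ and $i_\xi U_2$ are $-P$ and $-iYu$. Integrating
\eqref{Ernst} in $r$ from the horizon gives, in turn,
\begin{gather}
\Psi=-\frac{Q\bar w_0x}w\;,\qquad
\bH=2\Bigl(\frac Yw-iy-\frac{w_0n}{w^2}\Bigr)U_1-\frac{2i}w\,U_2\;,\nonumber\\
\cE=-Yu+2iR_0^2yx+\frac{2Pnx}w\;.
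\label{KN-Ernst}
\end{gather}
Consequently
\begin{equation}
\Lambda=1+c^2\bigl(Yu-2iR_0^2yx\bigr)+\frac{2\bar w_0Jx}w\;,\qquad J\equiv c\,(Q-c\,w_0n)\;.
\label{KN-Lambda}
\end{equation}

The form $\bL$ has only components which mix $(dr,dy)$ with $(dt,d\phi)$. Thus
\eqref{Xi} is solved by
\begin{equation}
\Xi=\frac{1-|\Lambda|^2}{R_0^2}\,dt+W\Bigl(d\phi-\frac a{R_0^2}\,dt\Bigr)\;,\qquad
dW=-2\Rea\bigl(\bar\Lambda\,i_{\pa_\phi}\bL\bigr)\;.
\label{KN-Xi}
\end{equation}
The last one-form is closed by Section~\ref{sec:Harrison}. It is therefore enough
to integrate in $r$, starting from the horizon value
$W=-4cQr_0a\sin^2\theta/P$, which corresponds to $\Xi|_\cH=-4c\beta$.

The $dr$-components of $i_{\pa_\phi}U_1$ and $i_{\pa_\phi}U_2$ are $Y/a$ and
$-iY(r^2+a^2)/a$. Hence
\begin{align*}
-\frac{\pa_rW}{4a\sin^2\theta}&=\Rea\Bigl\{\bar\Lambda\Bigl(c^2r-\frac J{w^2}\Bigr)\Bigr\}\\
&=c^2r(1+c^2Yu)-|J|^2\,\pa_r\frac{x^2}\Sigma\\
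&\quad+\Rea\Bigl\{J\Bigl(2c^2\bar w_0(r-w_0)-c^2Y
-\frac{1-c^2w_0(Y\bar w_0+2iR_0^2y)}{w^2}\Bigr)\Bigr\}\;.
\end{align*}
A simple pole in $w$ is absent because its coefficient,
$2ic^2yJ(P+Y-R_0^2)$, vanishes. The integral is thus rational:
\begin{multline}
W=-4a\sin^2\theta\,\biggl\{c^2\Bigl(mr_0-Q^2+\frac u2\Bigr)+\frac{c^4Yu^2}4-\frac{|J|^2x^2}\Sigma\\
+\Rea\Bigl(\frac Jw+c^2J\Bigl(\bar w_0u-(2P+Y)x+\frac{(Y\bar w_0+2iR_0^2y)\,x}w\Bigr)\Bigr)\biggr\}\;.
\label{KN-W}
\end{multline}
The factor $\sin^2\theta$ makes $\Xi$ smooth on the axis. In ingoing coordinates
$\Xi$ is also smooth at $r=r_0$, because $1-|\Lambda|^2$ vanishes there and
$d\phi-a\,dt/R_0^2$ is regular.

Eqs.~\eqref{interior} and \eqref{KN-Ernst}--\eqref{KN-W} give the interior metric and
Maxwell field in closed form. By \eqref{nonzero} they are regular throughout
$r_1<r\le r_0$, for every $q$. Since $R_0^2>m^2>Q^2$, the main result yields:
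\begin{itemize}
\item For every non-extremal Kerr--Newman exterior with $Q\ne0$, and
$\vr=Q/(r_0^2+a^2)$, there is a solution of positive uniform tension for each
\begin{equation}
1<\lambda<\frac{r_0^2+a^2}{r_0^2+a^2-Q^2}\;.
\end{equation}
The membrane carries the whole charge and rotates with the horizon.
\item If $aQ\neq0$, then $B\not\equiv0$, and solutions with either sign of the
tension exist for every $q\ne0$.
\item If $Q=0$, the Kerr exterior is supported, for every $q\neq0$, by a membrane
of negative tension which screens the interior charge.
\end{itemize}

If the tension is not required to be uniform, the soldering can also be found
without solving an eigenvalue problem. Let $\psi(\theta)$ satisfy
$D^2\ln\psi=\cV-|z|^2-\langle\cV-|z|^2\rangle$, which takes two quadratures. Since
$z\cdot D\psi=0$, Eq.~\eqref{L} gives
\[
4\lambda\chi^2=\nu^2\bigl(\langle|z|^2-\cV\rangle+|d\ln\psi|^2\bigr)\;.
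\]
By \eqref{bound} this is positive in all the cases just listed.

Finally, for $a\ne0$ \emph{no Kerr--Newman interior, bounded by one of its horizons,
can be used instead.} Indeed, the area and $\max K=R_0^2/r_0^4$ would fix the same
$r_0$ and $|a|$ on both sides. As $K$ decreases strictly with $y^2\in[0,a^2]$, the
soldering would preserve $y^2$. Continuity of $B$ excludes a magnetic charge inside.
Then $[E]$ would be a constant multiple of $(r_0^2-y^2)/P^2$, and this cannot equal
the non-zero constant $\vr$.

\subsection{Special Case $a=0$: Reissner--Nordstr\"om Exterior}

For $a=0$ we have $W=0$ and $1+2r_0J=\lambda_*$. The areal radius of the interior is
$r'=r\Lambda=r_0+\lambda_*(r-r_0)$. For $\lambda_*\ne0$, in terms of $r'$ and
$t'=t/\lambda_*$, the interior is the Reissner--Nordstr\"om metric with
\[
-G'_{t't'}=\Bigl(1-\frac{r_0}{r'}\Bigr)\Bigl(1-\frac{Q_-^2}{r_0\,r'}\Bigr)\;.
\]
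For $Q_-=0$ it is Schwarzschild, as in \cite{GKNP}. The principal eigenfunction is
constant, both inequalities in \eqref{bound} are equalities, and
\begin{equation}
\chi^2=\frac{(\lambda-1)(\lambda_*-\lambda)(r_0^2-Q_+^2)}{4\lambda\,r_0^4}\;.
\end{equation}
So the interval between $1$ and $\lambda_*$ in the main result is sharp.

Ref.~\cite{GKNP} uses the same Schwarzschild-type coordinates on both sides. Read
as common ingoing Eddington--Finkelstein coordinates, this is the soldering
$\lambda=\lambda_*$. The jump condition imposed there on the radial derivative of the
metric is the last equation in \eqref{BI}. The first equation in \eqref{BI} is hidden
in Schwarzschild coordinates, and at $\lambda=\lambda_*$ it requires $S^{vv}=0$. The
original configuration is therefore the end point of our family at which the
intrinsic metric $\gamma$ degenerates. Non-degenerate solutions with the same two
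bulk geometries are obtained by letting the two advanced times run at different
rates, $1<\lambda<\lambda_*$.

\section{Conclusions and Outlook}

We have shown that a self-gravitating \textsl{WILL}-membrane can occupy a black hole
horizon with no spatial symmetry:
\begin{itemize}
\item The coupled equations reduce to the conditions \eqref{match}--\eqref{ineq} on
the horizon data. A normal magnetic field is allowed.
\item Crossing a stationary membrane acts on the bulk fields as a Harrison
transformation along the horizon generator, with parameter $\vr/2\kappa$. Among
interiors with a bifurcation surface and positive surface gravity there is no
other possibility.
\item The allowed solderings and the tension are controlled by one principal
eigenvalue.
\item Every non-extremal charged Kerr--Newman black hole is the exterior of a
positive-tension membrane which carries its whole charge, and the interior is
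known in closed form.
\end{itemize}

Several questions remain open. Extremal horizons are not covered, since \eqref{c}
requires $\kappa\neq0$. A cosmological constant breaks the Harrison symmetry, so the
Kalb--Ramond coupling of \cite{GKNP-self} calls for another method. We have not
examined the continuation of the rotating interior beyond $r=r_1$, and we make no
claim about stability.

\end{document}
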